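# A short proof of the classification of finite semiprimitive groups of rank 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Yi and Zhu classified the finite semiprimitive permutation groups of rank 3 that are not innately transitive. Their proof rests on several earlier classifications of rank 3 groups and of groups with three automorphism orbits, on cohomology computations, and on computer searches. We deduce the whole theorem from the lists of 2-transitive groups and classical facts about simple groups, without any of these.

## 1. Introduction

All groups are finite. A transitive, non-regular permutation group is *semiprimitive* if each normal subgroup is transitive or semiregular. A permutation group is *innately transitive* if it has a transitive minimal normal subgroup.

The primitive groups of rank 3 were classified by Bannai, Foulser, Kantor, Liebler, Liebeck and Saxl. The quasiprimitive ones were classified in [6] and the innately transitive ones in [1]. Building on Huang, Li and Zhu [10], Li, Yi and Zhu [13, Theorem 1.1] proved the following.

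**Theorem.** *Let $X$ be a transitive permutation group on $\Omega$ that is not innately transitive. Let $\alpha\in\Omega$, and let $N\ne1$ be an intransitive normal subgroup. Then $X$ is semiprimitive of rank 3 if and only if one of the following holds.*

**(i)** *$N\cong C_r$ with $r$ prime, and $\mathrm{PSL}_d(q)\le X/N\le \mathrm{P\Gamma L}_d(q)$ is non-solvable, where $q$ is a power of a prime $p$. The group $X_\alpha$ is isomorphic to the stabilizer of a 1-space in $X/N$. Moreover:*

1. *the preimage $N.\mathrm{PSL}_d(q)$ is non-split and is a quotient of $\mathrm{SL}_d(q)$;*
2. *$X/N\not\le \mathrm{P\Sigma L}_2(q)$ if $(d,r)=(2,2)$;*
3. *$r$ is a primitive prime divisor of $p^{r-1}-1$, and $X/C_X(N)\cong C_{r-1}$.*

**(ii)** *$(X,X_\alpha,\Omega,N)$ is in the following table.*

| $X$ | $X_\alpha$ | degree | $N$ | representations |
|---|---|---|---|---|
| $3.S_6$ | $S_5$ | 18 | $3$ | 2 |
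| $2.M_{12}$ | $M_{11}$ | 24 | $2$ | 2 |
| $\mathrm{GL}_2(3)$ | $S_3$ | 8 | $2$ | 2 |
| $2^{2+4}{:}\Gamma\mathrm L_1(16)$ | $\Gamma\mathrm L_1(16)$ | 64 | $2^2$ | 1 |
| $2^4{:}\mathrm{GL}_3(2)$ | $\mathrm{GL}_3(2)$ | 16 | $2$ | 1 |

The last column counts the conjugacy classes of subgroups isomorphic to $X_\alpha$. Each class gives an action of the stated kind. The last two groups are constructed in Section 4. Condition 2 is misprinted as "$(d,r)=2$" in [13]; see Proposition 2.3 there.

**The previous proof.** To my knowledge, the only previous proof is that of [13]. It takes case (i), the first two rows, and a reduction to groups with a regular normal special $p$-subgroup from [10]. It then uses:

- the classification of groups with three automorphism orbits [14];
- Dornhoff's work on solvable rank 3 groups [7];
- the classification of reducible linear groups $G$ with three orbits and $O_p(G)=1$ [12];
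- first cohomology groups of groups of Lie type;
- Magma searches, in addition to those in [10] and [12].

**What is new.** We give a proof that uses none of these and does not quote the results of [10]. The classification results that we do use were already inputs to the previous proof.

The main simplification concerns a group $P{:}G$ with a regular normal $p$-subgroup $P$. We do not list candidates for $P$. A central element of a Sylow subgroup shows that $C_G(N)\neq1$. Counting orbits on characters then deals with all odd $p$ and all elementary abelian $P$, and the squaring map deals with the rest.

Passing to the 2-transitive quotient and using Schur multipliers follows the plan of [10]. Guralnick's theorem is also used in [10, 12, 13]. Baer's trick and the Chevalley–Warning bound for squaring maps are standard devices.

## 2. Classical inputs

Write $W^\#$ for the set of non-identity elements of $W$, and $H^\infty$ for the last term of the derived series of $H$. We use the standard isomorphisms, automorphisms and Schur multipliers of simple groups [5, 11].

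**Fact A** (2-transitive groups; see [4]). A 2-transitive group of degree $n$ has a unique minimal normal subgroup $T$. Either $T$ is elementary abelian and regular, or $T$ is one of the following simple groups. Here $q$ is a power of the prime $p$.

| $T$ | $n$ | Schur multiplier |
|---|---|---|
| $A_n$ | $n$ | $C_2$, or $C_6$ if $n=6,7$ |
| $\mathrm{PSL}_d(q)$ | $(q^d-1)/(q-1)$ | $Z(\mathrm{SL}_d(q))\times$ a $p$-group |
| $\mathrm{PSU}_3(q)$ | $q^3+1$ | $Z(\mathrm{SU}_3(q))$ |
| $\mathrm{Sz}(q)$ | $q^2+1$ | a 2-group |
| ${}^2G_2(q)'$ | $q^3+1$ | $1$ |
| $\mathrm{Sp}_{2e}(2)$, $e\ge3$ | $2^{e-1}(2^e\pm1)$ | $C_2$ if $e=3$, otherwise $1$ |
| $\mathrm{PSL}_2(11)$; $A_7$ | 11; 15 | $C_2$; $C_6$ |
| $M_{12}$; $M_{22}$; $\mathrm{HS}$ | 12; 22; 176 | $C_2$; $C_{12}$; $C_2$ |
| $M_{11}$; $M_{23}$; $M_{24}$; $\mathrm{Co}_3$ | 11 or 12; 23; 24; 276 | $1$ |

**Fact B** (Huppert, Hering [9]; see [15, Appendix 1]). Let $W=\mathbb F_p^m$, and let $H\le\mathrm{GL}(W)$ be transitive on $W^\#$. Then one of the following holds.

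- **(a)** $H\le\Gamma\mathrm L_1(p^m)$.
- **(b)** $W=\mathbb F_q^d$ and $H\le\Gamma\mathrm L_d(q)$. The group $H^\infty$ is quasisimple and transitive on $W^\#$. It is $\mathrm{SL}_d(q)$, or $\mathrm{Sp}_d(q)'$ with $d\ge4$, or $G_2(q)'$ with $d=6$ and $q$ even, or $A_7<\mathrm{GL}_4(2)$.
- **(c)** $p$ is odd, $m\ge2$, $p^2\nmid|H|$, and $H$ has an irreducible normal subgroup $Q_8$, $2^{1+4}_-$, $\mathrm{SL}_2(5)$ or $\mathrm{SL}_2(13)$.

We need two consequences.

**(B1)** *If $H$ has a non-abelian minimal normal subgroup $A$, then (b) holds and $A=H^\infty$ is simple. For odd $p$ this forces $A=\mathrm{SL}_d(q)$ with $d\ge3$.*

Indeed, in (c) the group $A$ would centralize the irreducible normal subgroup, and so be abelian by Schur's lemma.

**(B2)** *If $p$ is odd and $|W|$ divides $|H|$, then (b) holds with $d\ge3$.*

Indeed, $|H|_p\le m$ in (a), $|H|_p\le p$ in (c), and $|H|_p\le q\log_pq<q^2$ in (b) with $d=2$.

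**Fact C** (Guralnick [8]). Suppose a non-abelian simple group $A$ has a subgroup of prime power index $\ell>1$. Then $A\cong A_\ell$, or $A\cong\mathrm{PSL}_e(s)$ with $\ell=(s^e-1)/(s-1)$, or $(A,\ell)$ is one of $(\mathrm{PSL}_2(11),11)$, $(M_{11},11)$, $(M_{23},23)$, $(\mathrm{PSU}_4(2),27)$.

**Fact D** [5]. In $2.A_n$, double transpositions lift to elements of order 4. The faithful irreducible characters of small degree of four other double covers are as follows.

| group | bound | degrees up to the bound |
|---|---|---|
| $2.\mathrm{Sp}_6(2)$ | 36 | 8 |
| $2.M_{12}$ | 12 | 10, 10, 12 |
| $2.M_{22}$ | 22 | 10, 10 |
| $2.\mathrm{HS}$ | 176 | 56, and two non-real characters of degree 176 |

## 3. Reduction to a central extension

Let $X$ have rank 3, with an intransitive normal subgroup $N\ne1$. Let $\Sigma$ be the set of $N$-orbits, which we call *blocks*. Put $n=|\Sigma|$, $B=\alpha^N$ and $G=X_\alpha$. The orbits of $G$ must be
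$$\{\alpha\},\qquad B\setminus\{\alpha\},\qquad \Omega\setminus B .$$

If $M\trianglelefteq X$ acts non-trivially on $\Sigma$, then $\alpha^M$ is $G$-invariant and meets $\Omega\setminus B$. It therefore contains more than half of $\Omega$, so $M$ is transitive. Hence:

**(S)** *A rank 3 group $X$ is semiprimitive if and only if $N$ is semiregular and is the kernel of $X$ on $\Sigma$.*

Assume now that $X$ is semiprimitive and not innately transitive. The action of $G$ on $B$ is its conjugation action on $N$, so $G$ is transitive on $N^\#$. Thus $N$ is an elementary abelian $r$-group for some prime $r$. The group $\bar X=X/N$ is 2-transitive on $\Sigma$, with stabilizer $\bar G\cong G$, and
$$(n-1)|N|\ \text{ divides }\ |G|.\tag{1}$$

Let $T=L/N$ be the minimal normal subgroup of $\bar X$. Then
$$N\text{ has no }X\text{-invariant complement in }L,\tag{2}$$
since such a complement would be a transitive minimal normal subgroup of $X$.

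**Lemma 1.** $N\le Z(L)$.

*Proof.* Otherwise $C_X(N)=N$. Then $\bar X\le \mathrm{GL}(N)$, and its subgroup $\bar G$ is transitive on $N^\#$.

Suppose $T$ is abelian. The union of the homogeneous components of the $T$-module $N$ is $\bar X$-invariant, so it is all of $N$. Hence there is only one component, and $T$ is cyclic. Then $n$ is prime and $|G|\le n-1$, contrary to (1).

So $T$ is simple, and by (B1) it is one of the linear groups in (b). Compare that list with Fact A. If $\Sigma$ is the set of points or hyperplanes of the natural module $N$ of $\mathrm{SL}_d(q)$, then $\bar G$ is reducible on $N$. If $T=\mathrm{Sp}_{2e}(2)$ with $e\ge3$, then $\bar G=\mathrm O^\pm_{2e}(2)$. In neither case is $\bar G$ transitive on $N^\#$.

The remaining cases are listed below. The last row is the 2-part of $|N_{\mathrm{GL}(N)}(T)|$.

| $T$ | $\mathrm{SL}_2(4)$ | $\mathrm{SL}_2(8)$ | $\mathrm{SL}_3(2)$ | $\mathrm{SL}_4(2)$ | $\mathrm{Sp}_4(2)'$ | $A_7$ | $G_2(2)'$ |
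|---|---|---|---|---|---|---|---|
| $n$ | 6 | 28 | 8 | 8 | 6, 10 | 7, 15 | 28 |
| $\lvert N\rvert$ | 16 | 64 | 8 | 16 | 16 | 16 | 64 |
| 2-part | 8 | 8 | 8 | 64 | 16 | 8 | 64 |

In each case $n|N|$ does not divide $|\bar X|=n|G|$, contrary to (1). ∎

## 4. The affine case

Suppose $T$ is abelian, and write $P=L$, $V=P/N$ and $p=r$. By Lemma 1, $P$ is nilpotent, so by (2) it is a $p$-group. It is regular on $\Omega$. Thus $X=P{:}G$, and the following holds.

> $(*)$ $P$ is a $p$-group, $N\le Z(P)$, and $N$ and $V=P/N$ are non-trivial elementary abelian groups. The group $G\le\mathrm{Aut}(P)$ is faithful on $V$, and its orbits on $P$ are $\{1\}$, $N^\#$ and $P\setminus N$.

Conversely, by (S), any such pair gives a semiprimitive group $P{:}G$ of rank 3. We determine all pairs satisfying $(*)$.

Note that $|N|$ divides $|G|$, and that $O_p(G)=1$ because $V$ is faithful and irreducible. Put $K=C_G(N)$, and let $U$ be a Sylow $p$-subgroup of $G$. Then:
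$$\text{if $U$ fixes $v=xN\in V^\#$, then $U$ is transitive on the coset $xN$.}\tag{3}$$
Indeed, $G_v$ is transitive on this coset, which has $p$-power size, and $U$ is a Sylow $p$-subgroup of $G_v$.

We shall show that $p$ cannot be odd. For this purpose **we may assume that $P$ is abelian when $p$ is odd**. This is Baer's trick [2]: since $P$ has class at most 2, the operation $x+y=xy[y,x]^{1/2}$ makes it an abelian group. The new operation is $G$-invariant and leaves $N$, its cosets and $V$ unchanged, so $(*)$ still holds.

**Lemma 2.** *We have $K\ne1$. If $p=2$, then $K$ contains every involution of $Z(U)$.*

*Proof.* Let $p=2$, and let $z\in Z(U)$ be an involution. The subspace $[V,z]$ is non-zero and $U$-invariant, so it contains a vector $v\ne0$ fixed by $U$. This vector has a representative of the form $x=y^{-1}y^z$, and $x^z=x^{-1}$. As $z$ commutes with $U$, (3) shows that $z$ inverts every element of $xN$. So for $a\in N$ we have $x^{-1}a^z=(xa)^z=x^{-1}a$. Thus $z\in K$.

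Now let $p$ be odd, write $P$ additively, and suppose $K=1$. By (B2), $S=G^\infty$ acts on $N$ as $\mathrm{SL}_d(q)$ or $\mathrm{Sp}_d(q)$, with $d\ge3$. By Fact B it acts on $V$ as the same classical group, because for odd $p$ the groups in (b) are pairwise non-isomorphic.

The two representations differ by an automorphism of $S$, that is, by a change of basis, a field automorphism and possibly inverse transposition. So we can choose $\mathbb F_q$-bases $e_1,\dots,e_d$ of $V$ and $f_1,\dots,f_d$ of $N$, with antidiagonal Gram matrices in the symplectic case, such that on both spaces:

- $U_0=U\cap S$ is the unitriangular subgroup of $S$, fixing the first basis vector;
- one and the same element $t\in S$ acts as $\mathrm{diag}(-1,1,\dots,1,-1)$.

Choose $1\ne z\in Z(U)\cap U_0$. As $z\in Z(U_0)$, on each space it is a transvection adding a multiple of the first basis vector to the last. Thus $z$ commutes with $t$, and $N(z-1)=\mathbb F_qf_1$.

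Let $v\in V^\#$ be fixed by $U$. Then $v\in\mathbb F_qe_1$, so $vt=-v$. Choose a representative $x$ of $v$. Replacing $x$ by $(x-xt)/2$, we may assume $xt=-x$. The element $w=x(z-1)$ lies in $N$ and satisfies
$$wt=-w,\qquad w(u-1)=x(u-1)(z-1)\in\mathbb F_qf_1\quad(u\in U_0).$$
The first relation gives $w=af_1+bf_d$. Some $u\in U_0$ maps $f_d$ to $f_d+f_{d-1}$, and $d-1>1$, so the second gives $b=0$.

Hence $w=y(z-1)$ for some $y\in N$, and $z$ fixes $x-y$. By (3), $z$ fixes every element of $x+N$. So $z\in K$, a contradiction. ∎

**Lemma 3.** *If $p$ is odd or $P$ is elementary abelian, then $p=2$, $|N|=2$ and $G=\mathrm{GL}(V)=\mathrm{GL}_3(2)$.*

*Proof.* Here $P$ is abelian. Let $\hat P$ be its character group, and $\hat V$ the subgroup of characters trivial on $N$. Each $g\in G$ fixes $|P:[P,g]|$ elements of both $P$ and $\hat P$. So $G$ has three orbits on $\hat P$, and one of them must be $\hat P\setminus\hat V$.

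By Lemma 2, $K$ contains a minimal normal subgroup $A$ of $G$. All $A$-orbits on $\hat P\setminus\hat V$ have the same length $\ell$. Let $E$ be the set of extensions to $P$ of a fixed non-trivial character of $N$. It is an $A$-invariant coset of $\hat V$, so $\ell$ is a power of $p$. Also $\ell>1$, since otherwise $A$ would act trivially on $\hat V$.

Thus $p$ divides $|A|$. As $O_p(G)=1$, the group $A$ is non-abelian, and (B1) applies. In Fact C, the index $(s^e-1)/(s-1)$ is prime to $s$, so that case requires an isomorphism between linear groups in different characteristics. Comparing (B1) with Fact C therefore leaves only $p=2$, $\ell=8$, and
$$A=\mathrm{SL}_3(2)\cong\mathrm{PSL}_2(7)\quad\text{or}\quad A=\mathrm{SL}_4(2)\cong A_8 .$$

In the second case, a Singer cycle of order 15 fixes one point of the affine space $E$ and is transitive on the other 15. This contradicts $\ell=8$. So $G=A=\mathrm{GL}_3(2)$. This group centralizes $N$ and is transitive on $N^\#$, so $|N|=2$. ∎

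**Lemma 4.** *If $p=2$ and $P$ is not elementary abelian, then $|N|=q\in\{2,4\}$, $V=\mathbb F_{q^2}$ and $G=\Gamma\mathrm L_1(q^2)$.*

*Proof.* Let $|V|=2^m$ and $|N|=2^a$. The map $Q\colon V\to N$ given by $Q(xN)=x^2$ is quadratic and $G$-equivariant. It is non-zero, so by transitivity it has no zero on $V^\#$. Its coordinates are $a$ quadratic forms in $m$ variables, so the Chevalley–Warning theorem gives $m\le2a$.

Suppose Fact B(b) holds for $V$, and put $S=G^\infty$. Then $S$ contains an involution of $Z(U)$, which lies in $K$ by Lemma 2. As $S$ is quasisimple with centre of odd order, $S\le K$. Since $S$ is transitive on $V^\#$, the map $Q$ is constant there. So $Q$ is a single quadratic form with no non-trivial zero, and $m\le2$. This is impossible, as $S$ is non-solvable.

Hence $G\le\Gamma\mathrm L_1(2^m)$, a group of order $m(2^m-1)$. Since $|P\setminus N|=2^a(2^m-1)$ divides $|G|$, we get
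$$2^a\le m\le2a .$$
So $a\in\{1,2\}$, equality holds throughout, and $G=\Gamma\mathrm L_1(2^m)$. ∎

It remains to prove existence and uniqueness, and to count the representations.

### The groups of degrees 8 and 64

*Existence.* For $q\in\{2,4\}$ let
$$P_q=\{(u,b)\in\mathbb F_{q^2}^2: b+b^q=u^{q+1}\},\qquad (u,b)(v,c)=(u+v,\ b+c+uv^q).$$
This is a Sylow 2-subgroup of $\mathrm{SU}_3(q)$. Put $N=\{(0,b):b\in\mathbb F_q\}$. The group $G_q=\Gamma\mathrm L_1(q^2)$ acts by $(u,b)\mapsto(\lambda u^\sigma,\lambda^{q+1}b^\sigma)$, where $\lambda\in\mathbb F_{q^2}^\times$ and $\sigma$ is a field automorphism.

It is faithful on $V$, and transitive on $N^\#$ and $V^\#$. The polynomial $b^q+b+1$ is irreducible over $\mathbb F_2$, so the field automorphisms are transitive on the coset $u=1$. Thus $(*)$ holds. For $q=2$ we obtain $Q_8{:}S_3\cong\mathrm{GL}_2(3)$, and for $q=4$ we obtain row 4.

*Uniqueness.* Let $(P,G)$ be as in Lemma 4, and let $R=\mathbb F_{q^2}^\times$, the normal Hall $2'$-subgroup of $G$. Since $Q(V^\#)=N^\#$, the group $R$ is transitive on $N^\#$. So we may identify $N$ with $\mathbb F_q$ in such a way that $Q(1)=1$ and $R$ acts through a surjection onto $\mathbb F_q^\times$. As $q\le4$, this surjection is $\lambda\mapsto\lambda^{q+1}$ up to a field automorphism. Hence we may take $Q(u)=u^{q+1}$, which is also the squaring map of $P_q$.

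The squaring map determines the squares and commutators of lifts of a basis of $V$, and hence a presentation of $P$. So we may take $P=P_q$, with $G$ and $G_q$ inducing the same group on $V$.

The kernel of $\mathrm{Aut}(P)$ on $V$ is $M=\mathrm{Hom}(V,N)$, and $MG=MG_q$. By Hall's theorem we may conjugate $G$ so that $R$ is also the normal Hall $2'$-subgroup of $G_q$. Now $C_M(R)=\mathrm{Hom}_R(V,N)=0$, since $V$ is irreducible under $R$ and larger than $N$. Therefore $G\le N_{MG_q}(R)=G_q$, and $G=G_q$.

*Representations.* By Hall's theorem, every subgroup of $X$ isomorphic to $G$ is conjugate into $N_X(R)=C_P(R)G$. For $q=4$ this normalizer is $G$, so there is one class.

For $q=2$ it is $C_2\times S_3$, which has exactly two subgroups $S_3$, both normal. They are not conjugate in $X$, since a conjugating element would normalize $R$. Both complement $P$ and induce $G$ on it. So there are two representations.

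### The group of degree 16

*Existence* (as in [10, 12]). The subgroup $A_7<\mathrm{GL}_4(2)$ is 2-transitive on the non-zero vectors. So a vector stabilizer $G\cong\mathrm{GL}_3(2)$ has orbits of lengths $1,1,14$ on $P=\mathbb F_2^4$, and $(*)$ holds.

*Uniqueness.* In Lemma 3, $G\cong\mathrm{PSL}_2(7)$ is transitive on the eight characters in $E$. We may therefore identify $E$ with the projective line over $\mathbb F_7$. Evaluation embeds $P$ in the permutation module $\mathbb F_2^E$, with $N$ as the constants.

Let $s$ be the map $i\mapsto i+1$. Then $P=N\oplus[P,s]$, where $[P,s]$ is an irreducible $\langle s\rangle$-module of dimension 3. The module $\mathbb F_2^E$ has exactly two such submodules, one for each cubic factor of $x^7-1$. They are interchanged by $i\mapsto-i$, which normalizes $G$. So $(P,G)$ is unique up to isomorphism.

*Representations.* The stabilizer in $G$ of an element of $P\setminus N$ has order 12. It is thus $A_4$, and contains 3 of the 21 involutions of $G$. So each involution $z$ fixes $14\cdot3/21=2$ elements of $P\setminus N$. Hence $|C_P(z)|=4$ and $C_P(z)=[P,z]$. An involution in $X\setminus P$ has the form $x\mapsto xz+b$ with $b\in C_P(z)=[P,z]$, so it fixes a point.

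Let $G_1\le X$ be isomorphic to $G$. Then $G_1\cap P=1$, so its involutions fix points. Hence $G_1$ is not transitive on the eight blocks, as the block stabilizers would have order 21. Since it contains an element of order 7, it fixes a block. Being perfect, it fixes both points of that block. So $G_1$ is conjugate to $G$.

## 5. The almost simple case

Return to Section 3, and suppose $T$ is non-abelian. Then $L=L'N$, and $L'\cap N$ is $1$ or $N$. By (2), $L$ is perfect. By Lemma 1, $N$ is therefore a quotient of the Schur multiplier of $T$. Also
$$L_B=N\times L_\alpha.\tag{4}$$
If $r\nmid n=|L:L_B|$, then $L$ splits over $N$ by Gaschütz's theorem, which is impossible. So $r\mid n$.

Fact A now gives $|N|=r$ and leaves these possibilities:

1. $T=\mathrm{PSL}_d(q)$ on projective points, and $L$ is a quotient of $\mathrm{SL}_d(q)$;
2. $L=\mathrm{SU}_3(q)$ and $r=3$ divides $q+1$;
3. $r=2$, and $T$ is $A_n$ (of degree $n$), $\mathrm{Sp}_6(2)$, $M_{12}$, $M_{22}$ or $\mathrm{HS}$;
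4. $r=3$, and $(T,n)$ is $(A_6,6)$ or $(A_7,15)$.

### Case 1: linear groups

The next lemma does not assume rank 3, so it serves for both directions of the theorem.

**Lemma 5.** *Let $X$ be transitive, with a normal subgroup $N$ of prime order $r$. Suppose that $\mathrm{PSL}_d(q)\le X/N\le\mathrm{P\Gamma L}_d(q)$ is non-solvable and acts on the $N$-orbits as on projective points. Suppose also that the preimage $L$ of $\mathrm{PSL}_d(q)$ is a quotient of $\mathrm{SL}_d(q)$. Then $X$ has rank 3 if and only if conditions 2 and 3 of (i) hold.*

*Proof.* Here $L$ is perfect and transitive, $N=Z(L)$, $r$ divides $\gcd(d,q-1)$, and (4) holds. Let $C$ be the group of $r$-th powers in $\mathbb F_q^\times$, and let $B$ correspond to $\langle e\rangle$.

By (4), the stabilizer of $\alpha$ in $\mathrm{SL}_d(q)$ is normal of index $r$ in the stabilizer of $\langle e\rangle$. It contains the stabilizer of $e$, because that group is generated by $p$-elements. So it is the stabilizer of the set $Ce$, and we may identify
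$$\Omega=\{Cu: 0\ne u\in\mathbb F_q^d\}.$$
The group $\Gamma\mathrm L_d(q)$ acts on this set and normalizes $L$.

Let $y$ be any permutation of $\Omega$ that normalizes $L$ and fixes every block. Then $g\mapsto[g,y]$ is a homomorphism $L\to N$, so it is trivial. Thus $y$ centralizes $L$ and is determined by $\alpha^y\in B$. Hence $y$ is one of the $r$ scalar maps. It follows that $N=\mathbb F_q^\times/C$, and that every element of $X$ is induced by a semilinear map. In particular, $X$ acts on $N$ by powers of $a\mapsto a^p$.

Since $X=LX_\alpha$, the group $X_\alpha$ is transitive on $B\setminus\{\alpha\}$ exactly when $X/C_X(N)\cong C_{r-1}$. This forces $p$ to have order $r-1$ modulo $r$, so it is equivalent to condition 3.

It remains to decide when $X$ is transitive on ordered pairs of points in different blocks. If $d\ge3$, then $L$ already is. If $d=2$, then $r=2$, and $L$ has two orbits on such pairs $(Cu,Cv)$, according to whether $\det(u,v)$ is a square. A semilinear map interchanges them exactly when its matrix has non-square determinant, that is, when its image lies outside $\mathrm{P\Sigma L}_2(q)$. This gives condition 2. ∎

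So Case 1 leads to (i).

Conversely, assume (i), and put $T=\mathrm{PSL}_d(q)$ and $n=(q^d-1)/(q-1)$. Then $X_\alpha\cap N=1$. The image $\bar G$ of $X_\alpha$ has index $n$ in $X/N$, and it does not contain $T$, which is not among its composition factors. So $\bar G\cap T$ is a proper subgroup of $T$ of index dividing $n$.

By Tits's lemma [3, (1.6)], a proper subgroup of $T$ containing a Sylow $p$-subgroup lies in a proper parabolic subgroup. The only proper parabolic subgroups of index at most $n$ are the point and hyperplane stabilizers. So, up to duality, $\bar G$ is a point stabilizer. By Lemma 5 and (S), $X$ is semiprimitive of rank 3.

### Case 2: unitary groups

Let $h$ be the Hermitian form, and let $C$ be the group of cubes in $\mathbb F_{q^2}^\times$. The group $L$ is transitive on non-zero isotropic vectors, with stabilizers of order $q^3$. As in Lemma 5, (4) therefore identifies $\Omega$ with $\{Cu:u\ne0\text{ isotropic}\}$.

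An involution of $L$ lies outside $N$, so it interchanges two points in different blocks. Since $X$ is transitive on such pairs and normalizes $L$, every such pair $Cu,Cv$ is interchanged by an element of $L$. For such a pair $h(u,v)\ne0$, and we obtain
$$h(u,v)C=h(v,u)C=h(u,v)^qC=h(u,v)^{-1}C .$$
Thus $h(u,v)$ is always a cube. Multiplying $u$ by a non-cube gives a contradiction.

### Case 3: the remaining double covers

By (4), an involution of $T$ fixing a block lifts to an involution. By Fact D this excludes $A_n$.

The real functions on $\Omega$ that are negated by the generator of $N$ afford a real character $\psi$ of $L$ of degree $n$. All its irreducible constituents are faithful. Fact D therefore excludes $\mathrm{Sp}_6(2)$ (where $n=28$ or $36$), $M_{22}$ and $\mathrm{HS}$. So $T=M_{12}$. The action of degree 12 does not extend to $M_{12}.2$, so $X=2.M_{12}$ and $G\cong M_{11}$.

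Conversely, $M_{12}$ has two classes of subgroups $M_{11}$. Since $M_{11}$ is perfect with trivial multiplier, each such subgroup has a unique lift to $2.M_{12}$. This gives two representations. For either one, $\psi$ is irreducible by Fact D. So the permutation character has three irreducible constituents, of degrees $1$, $11$ and $12$. The rank is 3, and (S) gives semiprimitivity.

### Case 4: the remaining triple covers

As $G$ is transitive on $N^\#$, we have $X\ne L$. This excludes $A_7$, whose action of degree 15 does not extend to $S_7$. So $X=3.S_6$ and $G\cong S_5$, and the elements outside $L=3.A_6$ invert $N$.

Conversely, let $X=3.S_6$. The group $S_6$ has two classes of subgroups $S_5$. The preimage of one such subgroup contains $N\times A_5$, and its quotient by this $A_5$ is $S_3$. So the preimage has exactly one class of complements to $N$. This gives two representations. In either one, $G$ is transitive on $B\setminus\{\alpha\}$ and on $\Sigma\setminus\{B\}$.

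Number the blocks $1,\dots,6$, with $B$ first. Choose lifts $a,b\in L$ of $(123)$ and $(456)$, with $b\in G$. On each of the blocks $1,2,3$, the element $b$ acts as an element of $N$, and on block 1 it acts trivially.

Suppose $b$ were trivial on all three. Then $[a,b]\in N$ would fix $\alpha$, so the Sylow 3-subgroup $\langle N,a,b\rangle$ would be abelian. By transfer, this contradicts $N\le L'\cap Z(L)$. So $\langle b\rangle$ is transitive on a block other than $B$. Hence $G$ is transitive on $\Omega\setminus B$. The rank is 3, and (S) gives semiprimitivity.

### Conclusion

A semiprimitive rank 3 group that is not innately transitive falls under Section 4 or Section 5. Section 4 gives the last three rows of the table, and Section 5 gives (i) and the first two rows. In each case we have also proved the converse, and for each row we have counted the representations. This proves the theorem. ∎
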